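# Sparse halves below one third

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős conjectured that every triangle-free graph on $n$ vertices has $\lfloor n/2\rfloor$ vertices spanning at most $n^2/50$ edges. This is known when the minimum degree exceeds $n/3$, which is the range of the Brandt–Thomassé structure theorem. We pass this barrier: for some absolute $\varepsilon>0$, the conjecture holds whenever all but $\varepsilon n$ vertices have degree at least $(1/3-\varepsilon)n$. The proof includes a structure theorem for minimum degree at least $n/3$, in which the Chvátal graph appears as a new case.

**Keywords:** triangle-free graph, sparse half, minimum degree, Vega graph, Chvátal graph

## 1. Introduction

A *sparse half* of an $n$-vertex graph is a set of $\lfloor n/2\rfloor$ vertices spanning at most $n^2/50$ edges. This paper concerns the following problem [5].

**Conjecture 1.1 (Erdős).** *Every triangle-free graph has a sparse half.*

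Balanced blowups of $C_5$ and of the Petersen graph show that $1/50$ cannot be lowered. The best general bound is Razborov's $27n^2/1024$ [13].

Krivelevich [8] proved the conjecture for minimum degree $\delta\ge 2n/5$, and Keevash and Sudakov [7] for average degree at least $2n/5$. Norin and Yepremyan [12] reached $\delta\ge5n/14$. Bedenknecht, Mota, Reiher and Schacht [1] reached $\delta>10n/29$, and Bispo, Mendonça and Mota [2] recently reached $\delta>n/3$.

The last result uses the theorem of Brandt and Thomassé [3] that every maximal triangle-free graph with $\delta>n/3$ is a blowup of an Andrásfai or a Vega graph. That theorem fails at $\delta=n/3$. Just below this value even the chromatic number is unbounded, by a construction of Hajnal (see [6]). We show that the conjecture nevertheless holds there.

**Theorem 1.2.** *There is $\varepsilon>0$ such that every triangle-free graph on $n$ vertices with at most $\varepsilon n$ vertices of degree less than $(1/3-\varepsilon)n$ has a sparse half.*

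Our $\varepsilon$ comes from a compactness argument and is not explicit. Conjecture 1.1 remains open in general.

The proof passes to a limit with minimum degree at least $1/3$, which is either 3-colourable or finite. Section 4 treats the 3-colourable case, including the case of equality. Section 5 describes the remaining finite graphs, starting from a theorem of Łuczak, Polcyn and Reiher [11]. Section 6 finds halves in them that cost strictly less than $1/50$, and Section 7 completes the proof.

The weighted setting comes from [12], and cyclic orderings were used for this problem in [1]. The two halves of Section 3, and the idea of switching between presentations of a small Vega graph, are taken from [2]. We need them with strict inequalities and for more graphs, so we give full proofs.

## 2. Notation and Preliminary Results

A *weighted graph* is a finite graph whose vertices have positive weights of sum $1$. We write $|S|$ for the weight of a set, $d(v)=|N(v)|$, and $C(u,v)=N(u)\cap N(v)$. The weight of an edge is the product of the weights of its ends, and $e(S)$ and $e(S,T)$ denote total edge weights.

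A *half* is a set $S$ of weight $1/2$, where fractions of vertices are allowed. Its *cost* is $e(S)$, and $\beta(G)$ is the infimum of the costs. We use the same notation for graphons [10], on which $\beta$ is continuous in the cut metric.

A graph is *dense* if it is triangle-free and all degrees are at least $1/3$. It is *reduced* if it is maximal triangle-free and has no twins. In a reduced graph, non-adjacent vertices have a common neighbour, and no neighbourhood contains another. If $r\in C(p,q)$ in a dense graph, then $N(p)\cup N(q)\cup N(r)$ has weight at least $1-|C(p,q)|$. Hence

$$\text{deleting some set of weight at most } |C(p,q)| \text{ leaves a 3-colourable graph.}\tag{1}$$

The Andrásfai graph $F_d$ has vertex set $\mathbb Z_{3d-1}$, with $p\sim q$ when $q-p\in\{1,4,\dots,3d-2\}$. The neighbourhoods of $p-1,p,p+1$ cover $p$ twice and every other vertex once.

A graph has property $\mathcal D_k$ if, for each $m\le k$ and each sequence of $3m$ vertices, some vertex is adjacent to at least $m+1$ of its terms. We use the following results. The bounds in (c) pass to weighted graphs and graphons by continuity.

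**Theorem 2.1.**

- (a) [12] *A graph with $\beta\le1/50$ under uniform weights has a sparse half. For some $\gamma>0$, so does every triangle-free graph with at least $(1/5-\gamma)n^2$ edges.*
- (b) [12] *A non-bipartite graph homomorphic to an Andrásfai graph has a surjective homomorphism onto one.*
- (c) [13, 1] *Triangle-free graphs have $\beta\le27/1024$. Graphs homomorphic to an Andrásfai graph have $\beta\le1/50$.*
- (d) [9] *A triangle-free graph in which all non-adjacent pairs have at least $\eta n$ common neighbours is a blowup of a graph whose order is bounded in terms of $\eta>0$.*
- (e) [11] *A maximal triangle-free graph with $\mathcal D_4$ is a blowup of an Andrásfai or a Vega graph. One with $\mathcal D_3$ and no Grötzsch subgraph is a blowup of an Andrásfai graph.*

**Hexagons.** A *hexagon* is an induced 6-cycle. We label its vertices $a_j,b_j$ ($j=1,2,3$) so that $a_i\sim b_j$ exactly when $i\ne j$. We classify all vertices by their neighbours in the hexagon:

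| class | neighbours in the hexagon |
|---|---|
| $A_j$ (containing $a_j$) | the two $b_i$ with $i\ne j$ |
| $B_j$ (containing $b_j$) | the two $a_i$ with $i\ne j$ |
| $K_j$ | $a_j,b_j$ |
| $X$ | $a_1,a_2,a_3$ |
| $Y$ | $b_1,b_2,b_3$ |
| *low* | at most one |

Let $A,B,K$ be the respective unions over $j$. Apart from edges at low vertices, the only possible edges are $A$–$B$, $K_j$–$(A_j\cup B_j)$, $K_i$–$K_j$ for $i\ne j$, $X$–$A$, $Y$–$B$ and $X$–$Y$. Edges between $A_j$ and $B_j$ are called *diagonal*. Put

$$\zeta=|X|+|Y|,\qquad s_j=d(a_j)+d(b_j)-\tfrac23,\qquad \sigma_j=\zeta-s_j .$$

Summing the six degrees shows that $\zeta-(s_1+s_2+s_3)$ is the weight of the low vertices, where those with no neighbour in the hexagon count twice. So in a dense graph the low vertices have weight at most $\zeta$.

A hexagon is *tight* if $X=Y=\emptyset$. In a dense graph it then has no low vertices, and its six degrees equal $1/3$. A hexagon is a *frame* if all other vertices lie in $K\cup X\cup Y$. Vega graphs have a frame by definition.

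For $g\in K_j$, let $m(g)$ be the weight of its non-neighbours in $K\setminus K_j$. Let $m'(g)$ be the weight of the vertices outside $K$ adjacent to none of $g,a_j,b_j$. Summing the degrees of these three vertices in a dense graph gives

$$|K_j|-m(g)\ \ge\ s_j+m'(g).\tag{2}$$

**Lemma 2.2.** *Suppose a hexagon has no low vertices. Then $G$ is 3-colourable if two of the sets $K_j$ have no edge between them, or if the hexagon is tight and there are no diagonal edges.*

*Proof.* If there is no $K_2$–$K_3$ edge, use the classes $K_2\cup K_3\cup A_1\cup Y$, $\;B\cup X$ and $A_2\cup A_3\cup K_1$. In the second case use $K_j\cup A_{j+1}\cup B_{j+1}$. ∎

**Chains.** Given disjoint independent sets $L_1,L_2,L_3$ in a triangle-free graph, we orient edges from $L_j$ to $L_{j+1}$, with indices modulo 3. The *slack* of $v\in L_j$ is $|L_j|$ minus the weight of its non-neighbours in the other two sets.

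**Lemma 2.3.**

1. *The slacks along a directed cycle have sum at most $0$.*
2. *Suppose that there is no directed cycle, and that non-adjacent vertices in different sets have a common neighbour in the third. Then $L_1\cup L_2\cup L_3$ is a* chain. *That is, it splits into non-empty* runs *$R_1,\dots,R_n$, lying in the three sets in cyclic order, such that for $p<q$ the runs $R_p,R_q$ are completely joined if $q-p\equiv1\pmod3$ and have no edges between them otherwise.*

*Proof.* Every vertex of $L_{j+2}$ is non-adjacent to an end of any given $L_j$–$L_{j+1}$ edge. Summing this around the cycle gives the first claim.

For the second, take a linear order in which all edges go upwards. A common neighbour of $p\in L_j$ and $q\in L_{j+1}$ in the third set lies above $q$ and below $p$. Hence $p\sim q$ exactly when $p<q$, and a vertex of $L_{j+1}$ is never immediately followed by a vertex of $L_j$. Take the runs to be the maximal intervals within one set. ∎

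In a chain, the neighbourhoods of $R_p$ and $R_{p+1}$ partition the third set. For $1<p<n$, the slacks of $R_{p-1},R_p,R_{p+1}$ sum to $|R_p|$.

## 3. Two halves around a hexagon

**Lemma 3.1.** *Suppose a triangle-free graph or graphon is partitioned into classes $A_j,B_j,K_j,X,Y$ with only the edges allowed above and no diagonal edges. Suppose that the six numbers*

$$d(a_j)=|B|-|B_j|+|K_j|+|X|,\qquad d(b_j)=|A|-|A_j|+|K_j|+|Y|$$

*are at least $1/3$.*

1. *If $|K_j|\le\frac16+s_j$, then $8\beta\le\max\{\frac12-|K_j|,\ \frac13+\sigma_j\}^2+\sigma_j^2$.*
2. *If every $|K_j|\le\kappa$, and all induced subgraphs of $G[K]$ have $\beta\le\lambda<\frac14$ after rescaling, then $\beta(G)\le(\kappa+\frac16)^2/(4-16\lambda)$.*

*Proof.* 1. Let $j=1$. The sets $A_2\cup B_3$ and $A_3\cup B_2$ have weights $\frac13-|K_1|-\sigma'$ and $\frac13-|K_1|-\sigma''$, where

$$\sigma'=d(b_2)+d(a_3)-\tfrac23\ge0,\qquad \sigma''=\sigma_1-\sigma'\ge0 .$$

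They induce bipartite graphs, with no edges to each other or to $K_1$. If their total weight is at least $\frac12-|K_1|$, complete $K_1$ to a half by taking the same proportion of all their vertices. This costs at most $\frac18((\frac12-|K_1|)^2+\sigma_1^2)$.

Otherwise take them entirely, and add weight $|K_1|+\sigma_1-\frac16\le\zeta$ from $X\cup Y$. Adding these vertices to each of the two sets gives bipartite graphs of weights $\frac16+\sigma''$ and $\frac16+\sigma'$ that cover all edges of the half. The cost is at most $\frac18((\frac13+\sigma_1)^2+\sigma_1^2)$.

2. By symmetry assume $|A\cup Y|\ge|B\cup X|$. We may assume that $t=\frac12-|A\cup Y|$ is positive. Then $|K|\ge2t$, so $K$ contains a set of weight $t$ with edge weight at most $4\lambda t^2$. Add it to the independent set $A\cup Y$. Since $d(b_j)\ge\frac13$, we have $|A_j|\le\kappa+\frac16-t$. The cost is at most $t(\kappa+\frac16-t)+4\lambda t^2$, and maximising over $t$ gives the bound. ∎

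## 4. Three-colourable graphons

**Theorem 4.1.** *Let $G$ be a dense 3-colourable graphon. Then $\beta(G)<1/50$, or $G$ is contained in a balanced blowup of $C_5$.*

*Proof.* Assume $\beta\ge1/50$. We replace $G$ by its support and ignore null sets. Choose a 3-colouring $V_1,V_2,V_3$ with $\alpha=|V_1|$ maximum; one exists by weak compactness. Then $\frac13\le\alpha<\frac12$. Put $t=\frac12-\alpha$.

For each pair of classes in turn, add all edges whose ends have no common neighbour. Now two vertices in different classes are adjacent exactly when their neighbourhoods are disjoint.

**Step 1: ordering the vertices.** For $p\in V_i$ put $\psi(p)=|N(p)\cap V_{i-1}|+\kappa_i$, where $\kappa_{i+1}=\kappa_i+|V_{i-1}|-\frac13$. Such constants exist because the increments sum to zero. For an edge $pq$ with $p\in V_i$ and $q\in V_{i+1}$,

$$|N(p)\cap V_{i-1}|\ \le\ |V_{i-1}|-|N(q)\cap V_{i-1}|\ \le\ |V_{i-1}|-\tfrac13+|N(q)\cap V_i|.$$

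So $\psi(p)\le\psi(q)$. Equality forces $d(q)=\frac13$, and it forces $N(p)$ and $N(q)$ to partition $V_{i-1}$. Conversely, if $\psi(p)<\psi(q)$, then $p$ and $q$ have no common neighbour and are adjacent.

Consider a level set of $\psi$, with parts $L_i\subseteq V_i$. All vertices of $L_i$ have the same degree into $L_{i-1}$. If this degree is zero for some $i$, then $L_{i+1}$ is complete to $L_i$ and $L_{i+2}$. We then order the level as $L_i<L_{i+1}<L_{i+2}$.

Otherwise all vertices of the level have degree $\frac13$, so the degree from $L_i$ into $L_{i+1}$ is also constant. Then $p\in L_i$ and $q\in L_{i+1}$ are adjacent exactly when their neighbourhoods in $L_{i+2}$ are complementary. Thus any two parts induce a disjoint union of complete bipartite graphs.

The neighbourhoods of $L_i$, and those of $L_{i+1}$, therefore give two partitions of $L_{i+2}$ into equal pieces. The complement of each piece of the first is a piece of the second, so both partitions consist of the same two pieces. As $G$ is triangle-free, the level is a blowup of a hexagon with $L_j=A_j\cup B_j$ and $|A_j|=|B_j|=:h_j$. We call such a level a *block*.

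Break all remaining ties outside blocks arbitrarily. Unless they lie in one block, $p\in V_i$ and $q\in V_{i+1}$ are now adjacent exactly when $p<q$. An initial or final segment of $V_j$ that ends inside a block will always use $A_j$ and $B_j$ equally.

A *cut* divides the order into a lower and an upper part without splitting a block. For a cut, let $x$ be the measure of $V_2$ below it, $y$ that of $V_3$ above it, and $z$ that of $V_1$ below it. The upper part of $V_i$ and the lower part of $V_{i+1}$ together form a class of another 3-colouring. By the choice of $\alpha$,

$$x+y\ge2t,\qquad x\le z,\qquad y\le\alpha-z.\tag{3}$$

**Step 2: an inequality for two halves.** Let $T$ be the initial segment of $V_2$ of measure $t$, and $T'$ the final segment of $V_3$ of measure $t$. These exist since $|V_2|,|V_3|\ge1-2\alpha$. We claim that if $V_1=S\sqcup S'$ with $|S|,|S'|\ge t$, then

$$2\beta\le|S||S'|+e(S',T)+e(S,T').\tag{4}$$

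We have $|V_2|+|V_3|=|S|+|S'|+2t$. Reversing the order if necessary, we may assume that $V_2$ has an initial segment $U$ of measure $t+|S|$.

The non-neighbours of $w\in V_1$ in $U\cup T'$ have measure $\min(x,t+|S|)+\min(y,t)$, evaluated at the cut through $w$. By (3), this is at least

$$2t-\max(t-x,0)=2t-|N(w)\cap T|.$$

For $w$ in a block, the same bound follows by averaging the cuts on either side of the block. So $w$ has degree at most $|S|+|N(w)\cap T|$ into $U\cup T'$. Adding the costs of the halves $V_1\cup T'$ and $S'\cup U$ gives (4).

**Step 3: some cut has $x,y\ge t$.** Let $S$ be the part of $V_1$ below this cut. Then $e(S',T)=e(S,T')=0$, and (4) applies by (3). The halves $V_1\cup T$ and $V_1\cup T'$ give $2\beta\le t\alpha$. Hence

$$\tfrac1{25}\le\min\{|S||S'|,\ t\alpha\}.$$

This forces $\alpha=\frac25$ and $|S|=|S'|=\frac15$, with equality throughout.

In particular $T$ is complete to $S$ and $T'$ is complete to $S'$. So there are no blocks, $S$ is complete to $V_2$, and $S'$ is complete to $V_3$. Equality in Step 2 shows that the non-neighbours of every vertex of $S'$ in $V_2$ form the initial segment $P$ of measure $\frac15$. By (3), the final segment $Q$ of $V_3$ of measure $\frac15$ has no neighbours in $S$.

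Let $R=(V_2\cup V_3)\setminus(P\cup Q)$. The set $Q\cup R$ is complete to $S'$, so it is independent. A vertex of $R$ with neighbours in $P$ lies in $V_3$ and has no neighbours in $S$. The bound $y\le\alpha-z$, applied near the top of $S$, shows that such vertices form a null set. Thus $G$ is contained in the blowup of the 5-cycle $S,P,Q,S',R$, and all five parts have measure $\frac15$.

**Step 4: no cut has $x,y\ge t$.** By (3), no cut has $x=t$ or $y=t$. So there is a block such that $T$ ends inside $L_2$ and $T'$ ends inside $L_3$. We derive a contradiction.

Put $\lambda=|T\cap L_2|$, $\lambda'=|T'\cap L_3|$ and $\Lambda=\lambda+\lambda'$. By symmetry assume $\lambda\ge\lambda'$. Let $M$ and $M'$ be the measures of $V_1$ below and above the block. The halves $V_1\cup T$ and $V_1\cup T'$ give

$$2\beta\le t(M+M')+h_1\Lambda=t\alpha-h_1(2t-\Lambda).\tag{5}$$

In particular $\alpha\le\frac25$.

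Applying (3) on both sides of the block gives

$$\Lambda\le2h_3,\qquad M+2h_1\ge t,\qquad M'+h_1\ge t-\lambda'+h_3\ge t .$$

So there is $\ell\in[h_1,2h_1]$ with $t\le M+\ell\le\alpha-t$. Apply (4), with $S$ the initial segment of $V_1$ of measure $M+\ell$:

$$2\beta\le\frac{\alpha^2}4+\frac{\lambda(2h_1-\ell)+\lambda'\ell}2\le\frac{\alpha^2}4+\frac{h_1\Lambda}2 .$$

Adding twice this to (5) gives

$$6\beta\le\tfrac12\alpha(1-\alpha)-2h_1(t-\Lambda)\le\tfrac3{25}-2h_1(t-\Lambda).$$

Hence $\Lambda\ge t$. Vertices of $L_1$ have degree $\frac13$, which gives $\Lambda=h_2+h_3-(\alpha-\frac13)$. Therefore $h_2+h_3\ge\frac16$.

Every vertex outside the block is complete to exactly one $L_j$; let $K_j$ be the set of these vertices. Lemma 3.1 applies with $\zeta=0$, and $|K_1|=\frac13-h_2-h_3\le\frac16$.

For $i\ne j$, the set $K_j\cup L_i$ is a colour class arising from a cut. Its measure is $\frac13+|K_i|-|K_l|$, where $l$ is the third index. Since $\alpha\le\frac25$, the numbers $|K_j|$ differ by at most $\frac1{15}$.

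Lemma 3.1(1) excludes $|K_j|\in(\frac1{10},\frac16]$. So $|K_1|\le\frac1{10}$, and then all $|K_j|\le\frac1{10}$. Lemma 3.1(2), with the constant $27/1024$, gives $\beta<0.0199$, a contradiction. ∎

## 5. Dense graphs that are not 3-colourable

The *Chvátal graph* $J$ [4] is 4-regular and 4-chromatic. We label its vertices $z_j$ ($j\in\mathbb Z_8$) and $c_i$ ($i\in\mathbb Z_4$), with

$$z_j\sim z_{j+3},z_{j+4},z_{j+5},\qquad c_i\sim c_{i\pm1},\ z_{2i},\ z_{2i+1}.$$

**Theorem 5.1.** *A dense reduced weighted graph is 3-colourable, has a frame, or contains the Chvátal graph.*

In the next two lemmas $G$ is dense, reduced and not 3-colourable.

**Lemma 5.2.** *If $G$ has a tight hexagon, then $G$ has a frame or contains $J$.*

*Proof.* Call $j$ *active* if there is an $A_j$–$B_j$ edge. By Lemma 2.2, some index is active and any two of the sets $K_j$ are joined by an edge. So $m(g)>0$ for all $g\in K$, and $m'(g)>0$ for $g\in K_j$ with $j$ active.

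Summing the degrees of $a_j$ and its two neighbours in the hexagon gives $|A_j|=|B_j|$. Together with (2) and density, this shows that all slacks are non-negative in the triples $(K_1,K_2,K_3)$ and $(A_j,K_j,B_j)$. If $j$ is active, the slacks on $K_j$ are positive in both triples.

In these triples, a common neighbour of two vertices from different sets must lie in the third. By Lemma 2.3, $K$ is a chain with at least four runs, and $(A_j,K_j,B_j)$ is a chain for each active $j$.

For active $j$, choose adjacent $a_j'\in A_j$ and $b_j'\in B_j$ from consecutive runs. Their neighbourhoods partition $K_j$. Both parts are non-empty, as they contain $C(a_j',b_j)$ and $C(b_j',a_j)$.

*Case 1: some active class, say $K_1$, contains two runs of $K$.* Between them lies an edge $gh$ whose ends also split $K_1$ into two non-empty parts. Exchanging the indices 2 and 3 if necessary, we may take $g\in K_2$ and $h\in K_3$, and find $k,k'\in K_1$ with $k\sim a_1',g$ and $k'\sim b_1',h$. A copy of $J$ is given by

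$$(z_0,\dots,z_7)=(a_1',a_1,b_1,b_1',b_2,k,k',a_3),\qquad(c_0,\dots,c_3)=(b_3,a_2,g,h).$$

*Case 2: two active classes are single runs.* Then there are exactly four runs. Relabel so that they are $R_1\subset K_1$, $K_2$, $K_3$ and $R_4\subset K_1$. Take $r\in R_1$ and $r'\in R_4$. For $j=2,3$, take $k_j,k_j'\in K_j$ adjacent to $a_j',b_j'$ respectively. For $i\ne j$, the vertices $a_i'$ and $b_j'$ can have no common neighbour, so they are adjacent. A copy of $J$ is given by

$$(z_0,\dots,z_7)=(k_2',k_2,b_3',b_2',k_3,k_3',a_2',a_3'),\qquad(c_0,\dots,c_3)=(r,a_1,r',b_1).$$

*Case 3: only the index 1 is active, and $K_1$ is a single run.* Then there are at most five runs. Since $G$ is reduced, $A_2,A_3,B_2,B_3$ and the runs in $K_2\cup K_3$ are single vertices. Let $g\in K_2$ and $h\in K_3$ be the runs next to $K_1$, and consider the hexagon $a_2\,g\,b_2\,a_3\,h\,b_3$. Each vertex of $A_1\cup B_1\cup K_1$ is adjacent to two opposite vertices of it. Each remaining run is adjacent to three alternate vertices. So this hexagon is a frame. ∎

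A *regular weighting* is a non-negative weighting $u$ of total weight $1$ with $u(N(v))=\frac13$ for every vertex $v$. Vertices with $u(v)>0$ are *heavy*. We will repeatedly use the following observation:

$$\text{if } r\in C(p,q)\text{ and }u(C(p,q))=0,\text{ then }N(p),N(q),N(r)\text{ partition the heavy vertices.}\tag{6}$$

**Lemma 5.3.** *If $G$ has a regular weighting $u$ whose heavy vertices induce a 3-colourable graph, then $G$ has a tight hexagon.*

*Proof.* Suppose that it has none. Replace the weights of $G$ by a convex combination of themselves and $u$, very close to $u$. The weights remain positive and $G$ remains dense.

Let $D$ be a set of least weight such that $G-D$ is 3-colourable. Then $D$ is non-empty and contains no heavy vertex. By (1), $|D|\le|C(p,q)|$ for all non-adjacent $p,q$. In particular, if $C(p,q)\subseteq D$, then $C(p,q)=D$. Fix a 3-colouring $V_1,V_2,V_3$ of $G-D$, and orient edges from $V_i$ to $V_{i+1}$.

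**Case 1: there is no directed cycle.** An order in which all edges go upwards gives a homomorphism from $G-D$ to an Andrásfai graph. The minimality of $D$ shows that $G-D$ is not bipartite. By Theorem 2.1(b), there is a surjective homomorphism onto some $F_d$ with $d\ge2$. Let $W_p$ be its classes.

Call a non-adjacent pair of vertices in adjacent classes *missing*. Such a pair has no common neighbour outside $D$, so both its vertices are complete to $D$. Put $\tau_p=\sum_{q\sim p}u(W_q)-\frac13$. This is the $u$-weight of the missing partners of any vertex of $W_p$. The covering property of $F_d$ gives

$$u(W_p)=\tau_{p-1}+\tau_p+\tau_{p+1}.$$

Choose $p$ with $\tau_p>0$. Then $W_p$ is complete to $D$, and it has a heavy missing partner in some $W_q$. That partner has no neighbour in $W_p$, so $\tau_q\ge u(W_p)\ge\tau_p>0$. Thus $W_q$ is also complete to $D$, and there are no $W_p$–$W_q$ edges. Hence $\tau_p\ge u(W_q)\ge\tau_q$.

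Equality holds throughout, so $\tau_{p\pm1}=\tau_{q\pm1}=0$ and $q\ne p\pm1$. Each vertex of $W_{p\pm1}\cup W_{q\pm1}$ is therefore adjacent to the heavy vertices of $W_p$ or of $W_q$. So it has no neighbour in $D$ and lies in no missing pair.

Take one vertex from each of $W_p,W_{p+1},W_{q+1},W_q,W_{q-1},W_{p-1}$. These form a hexagon. A common neighbour of its vertices in $W_{q-1}$ and $W_{q+1}$ lies in $W_q$, and so is not adjacent to $W_p$. The same holds with $p$ and $q$ exchanged. Thus the hexagon is tight, a contradiction.

**Case 2: there is a directed cycle.** Let $p_0p_1\dots$ be a shortest one, and suppose its length is at least 9. Then $p_0\not\sim p_4$, and a common neighbour of $p_0,p_4$ outside $D$ would give a directed 6-cycle. So $C(p_0,p_4)=D$, and likewise $C(p_1,p_5)=D$. This puts $p_0p_1$ in a triangle. Hence there is a directed 6-cycle.

Such a cycle is a hexagon, and we may label it with $a_j,b_j\in V_j$. Then $X\cup Y\subseteq D$ and $(A_j\cup B_j)\setminus D\subseteq V_j$. Choose it with $\zeta$ minimum. By assumption $\zeta>0$, say $x\in X$.

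We claim that $x$ is complete to $A\setminus D$. Suppose $v\in A_j\setminus D$ is not adjacent to $x$. All vertices of $C(x,v)$ are low, so $|D|\le|C(x,v)|\le\zeta\le|D|$. Hence $D=X\cup Y$. Replacing $a_j$ by $v$ gives a directed hexagon whose set $X\cup Y$ lies in $D\setminus\{x\}$. This contradicts the choice of $\zeta$.

Since $u(X\cup Y)=0$, summing the six $u$-degrees shows that no low vertex is heavy. The degree of $x$ gives $u(A)=\frac13$. The degrees in the hexagon then give

$$u(A_j)=u(B_j)=u(K_j)=:h_j,\qquad h_1+h_2+h_3=\tfrac13 .$$

There are no diagonal edges between heavy vertices. So, by regularity, the heavy vertices of $A_j$ are adjacent to all heavy vertices of $K_j\cup(B\setminus B_j)$, and symmetrically for $B_j$.

*Case 2a: some $h_j$ vanishes, say $h_1=0$.* A heavy vertex of $K_j$ has $u$-degree at least $2h_j$. Hence $h_2=h_3=\frac16$, and the heavy vertices form a blowup of a hexagon with classes of $u$-weight $\frac16$.

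Suppose some class contains two vertices $v,v'$. Take $r\in N(v')\setminus N(v)$ and $s\in C(r,v)$. Each of $r,s$ is adjacent to part, but not all, of this class. To have $u$-degree $\frac13$, each must have all its heavy neighbours in this class and the two classes at distance two from it. These three classes have total $u$-weight $\frac12$, so the adjacent vertices $r,s$ have a common neighbour, which is impossible.

So the six classes are single vertices. Every vertex has exactly two neighbours among them, and they form a tight hexagon.

*Case 2b: all $h_j>0$.* The triple $(K_1,K_2,K_3)$ has no directed cycle. Indeed, by (2) and Lemma 2.3, such a cycle would force all $s_j=0$, and $m'=0$ along the cycle. As $\zeta>0$, there would then be a low vertex. It would be adjacent to all vertices of the cycle in two of the classes, giving a triangle. So we can order $K$ with all edges going upwards.

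We claim that heavy vertices $g\in K_2$ and $g'\in K_3$ with $g<g'$ are adjacent, and likewise for the other two pairs of classes. Suppose not. The order rules out common neighbours in $K_1$, so all vertices of $C(g,g')$ are low. Take $s\in C(g,g')$. By (6), $s$ is adjacent to all heavy vertices of $A_1\cup B_1$.

Being low, $s$ misses one of $a_1,b_1$, say $b_1$. The heavy neighbours of $b_1$ lie in $A_2\cup A_3\cup K_1$, and each is adjacent to a neighbour of $s$. So (6) applies to $s$, $b_1$ and any $r\in C(s,b_1)$. The heavy vertices of $B_2\cup B_3$ are adjacent to neither $s$ nor $b_1$, so they lie in $N(r)$. Hence the heavy vertices of $K_2\cup K_3$ lie in $N(s)$. This gives $u(N(s))\ge2h_1+h_2+h_3>\frac13$, which proves the claim.

For a cut in the order of $K$, let $f_j$ be the $u$-weight of $K_{j+1}$ below it plus that of $K_{j-1}$ above it. Always $f_1+f_2+f_3=\frac13$. By the claim and regularity, $f_j=h_j$ immediately before and after each heavy vertex of $K_j$.

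So $(f_1,f_2,f_3)=(h_1,h_2,h_3)$ whenever consecutive heavy vertices lie in different classes. But passing a run of heavy vertices from one class changes $(f_1,f_2,f_3)$. The class therefore changes at most once, although all three classes contain heavy vertices. This is a contradiction. ∎

*Proof of Theorem 5.1.* Let $G$ be dense, reduced and not 3-colourable. If $G$ has $\mathcal D_4$, then it is a Vega graph by Theorem 2.1(e), and so has a frame.

Otherwise there is a sequence of $3m$ vertices, with $m\le4$, such that every vertex is adjacent to at most $m$ of its terms. By density, every vertex is adjacent to exactly $m$. The terms thus form an $m$-regular triangle-free graph on $3m$ points, so $m$ is even. If $m=2$, they form a tight hexagon and Lemma 5.2 applies.

If $m=4$, giving each term weight $\frac1{12}$ defines a regular weighting. Let $H$ be the graph induced by the heavy vertices. If $H$ is 3-colourable, apply Lemmas 5.3 and 5.2.

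If $H$ is not 3-colourable, then (6) shows that it is maximal triangle-free. Merge its twins, so that it is dense and reduced. It has maximum degree at most 4, so it contains no Grötzsch graph. By Theorem 2.1(e) it fails $\mathcal D_3$, and so has a tight hexagon. A frame of $H$ would have $\zeta=s_1+s_2+s_3=0$, contrary to Lemma 2.2. So $H$ contains $J$, by Lemma 5.2. ∎

## 6. Frames and the Chvátal graph

**Theorem 6.1.** *Let $G$ be dense, reduced and not 3-colourable. If $G$ has a frame, then $\beta(G)<1/50$.*

*Proof.* Choose a frame with $\zeta$ minimum. By Lemma 2.2, $\zeta=s_1+s_2+s_3>0$. By (2), vertices of $K_j$ have slack at least $s_j$. Lemmas 2.2 and 2.3 show that $K$ is a chain of single vertices $v_1,\dots,v_n$ with $n\ge4$. We may assume $v_p\in K_{p\bmod 3}$. Then

$$|v_p|\ge\zeta\quad(1<p<n),\qquad |K_1|\ge|K_3|+s_1,\tag{7}$$

where the second inequality holds because $v_1$ has no neighbour in $K_3$.

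By symmetry assume $X\neq\emptyset$, so that $|A|+|Y|\ge\frac13$. Summing the degrees of the $a_j$ gives $2|B|+|K|+3|X|\ge1$. Hence

$$|K|\le\tfrac13+\zeta,\qquad\text{and }\ |K|\le\tfrac13\text{ if }Y\ne\emptyset.\tag{8}$$

The ends of a $K_2$–$K_3$ edge have disjoint neighbourhoods inside $K\cup A_2\cup A_3\cup B_2\cup B_3$. The last four sets have total weight $\frac23-2|K_1|-\sigma_1$, so $2|K_1|+\sigma_1\le|K|$. By (8), and the same argument for the other indices, $|K_j|\le\frac16+s_j$ for every $j$.

Call $j$ *good* if

$$|K_j|\ge\tfrac5{48}\text{ and }\sigma_j\le\tfrac1{18},\qquad\text{or}\qquad|K_j|\ge\tfrac19\text{ and }\sigma_j\le\tfrac3{50}.$$

For a good index, Lemma 3.1(1) gives $\beta<1/50$. If all $|K_j|\le\frac5{48}$, then Lemma 3.1(2) with $\lambda=1/50$ gives $\beta<1/50$, since a chain is homomorphic to an Andrásfai graph. So we may assume that some $|K_j|>\frac5{48}$ and that no index is good. In particular $\zeta>\frac1{18}$.

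If $n\ge7$, then (7) gives $|K_j|\ge2\zeta>\frac19$ for all $j$, and (8) gives $\zeta\le\frac1{15}$. Some $j$ has $\sigma_j\le\frac23\zeta<\frac1{18}$, and this index is good.

If $n=6$, the slack of $v_6$ gives $|K_3|\ge|K_1|+s_3$. So $s_1=s_3=0$ by (7), and the index 2 is good.

The cases $n=4,5$ are treated in the Appendix. ∎

**Theorem 6.2.** *If a dense reduced weighted graph $G$ contains $J$, then $\beta(G)<1/50$.*

*Proof.* Choose a copy of $J$ of maximum weight. Since $J$ has independence number 4, density forces every vertex of $G$ to have exactly four neighbours in $J$. It also forces all vertices of $J$ to have degree $\frac13$. Two vertices with disjoint neighbourhoods in $J$ are adjacent, since a common neighbour would give a 3-colouring of $J$. So each vertex is determined by its neighbourhood in $J$.

Write $c(j)=c_{\lfloor j/2\rfloor}$, $c'(2i)=c_{i-1}$ and $c'(2i+1)=c_{i+1}$. Apart from its twelve neighbourhoods, $J$ has eight independent 4-sets, namely $\{z_{j+3},z_{j+4},z_{j+5},c'(j)\}$. Let $y_j$ be the corresponding vertex of $G$, if there is one. Let $j\mapsto j^*$ be the pairing $0\,5,\ 1\,4,\ 2\,7,\ 3\,6$. Then $y_j\sim y_l$ exactly when $l-j\in\{3,4,5\}$ and $l\ne j^*$. The maps $j\mapsto j+2$ and $j\mapsto1-j$ induce symmetries of this description.

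From now on the name of a vertex also denotes its weight, absent vertices have weight zero, and $Z_j=\{z_j,y_j\}$. The equations $d(z_j)=\frac13$ give $\sum c_i=\frac13$. Summing them for $j-3,j,j+3$ gives $Z_j=c'(j)$, that is,

$$(Z_0,\dots,Z_7)=(c_3,c_1,c_0,c_2,c_1,c_3,c_2,c_0).$$

The equations $d(c_i)=\frac13$ now read

$$y_3-y_4=y_7-y_0=:\mu,\qquad y_2-y_1=y_6-y_5=:\nu,\qquad c_0+c_2-c_1-c_3=\mu+\nu .$$

Finally, $d(y_j)\ge\frac13$ gives

$$c'(j)\ge c(j)+y_{j^*}\quad\text{whenever } y_j>0.\tag{9}$$

Let $\mathcal A=\{y_0,y_3,y_4,y_7\}$ and $\mathcal B=\{y_1,y_2,y_5,y_6\}$.

**Case 1: $G$ meets both $\mathcal A$ and $\mathcal B$.** If $y_0,y_7>0$, then (9) gives $y_2=y_5=0$, and hence all of $\mathcal B$ is absent. The same happens if $y_3,y_4>0$. By symmetry we may therefore assume that the vertices present are $y_3,y_7$, together with either $y_1,y_5$ or $y_2,y_6$.

Suppose $y_1,y_5$ are present. Then (9) gives $c_i=\frac1{12}$ for all $i$, so the four $y_j$ have the same weight $\mu$. Consider the halves

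$$H=Z_0\cup\dots\cup Z_3\cup\{c_2,c_3\}\qquad\text{and}\qquad Z_1\cup\dots\cup Z_4\cup\{c_3,c_0\}.$$

They cost $\frac1{72}+\frac\mu{12}$ and $\frac1{48}-\frac\mu{12}$. Their average cost is $\frac5{288}<\frac1{50}$.

Suppose $y_2,y_6$ are present. Then (9) gives $\mu+\nu\ge2\max(\mu,\nu)$. So $\mu=\nu$, $c_0=c_2=:h$ and $c_1=c_3=h-\mu=\frac16-h$. Now $H$ costs $h/6$, which suffices if $h<0.12$. Otherwise take the independent sets $\{c_0,y_3,z_4,z_5,y_6\}$ and $\{z_2,z_3,c_3\}$, of weights $3h$ and $\frac12-3h$. Each vertex of the second has degree at most $h$ into the first. The cost is at most $h(\frac12-3h)\le0.0168$.

**Case 2: $G$ misses one of the two sets, say $\mathcal B$.** Using $j\mapsto j+4$, assume $h:=(c_1+c_2)/2\ge\frac1{12}$. Using $j\mapsto7-j$ and (9), assume also $\mu\ge0$ and $c_2\ge c_1$.

The set $Z_6\cup Z_7\cup Z_0\cup Z_1\cup\{c_1,c_2\}$ has weight $\frac13+2h$. Its only edges are $z_1z_6$ and $c_1c_2$. Removing the excess weight from $z_1$ and $c_1$ leaves a half of cost at most

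$$\max\{0,\ c_2(\tfrac16-c_2+c_1)\}\le h/6 .$$

So we may assume $h\ge0.12$.

Put $c=\frac16-h=(c_0+c_3)/2$ and $\omega=y_4+\mu/2$. The independent set $\{z_4,z_5,z_6,c_1\}$ has weight $\frac12-t$, where $t=2c+\omega$. The set $\{y_3,y_4,c_0,c_3\}$ has weight $t+\omega$, and its only edge is $c_0c_3$. Each of its vertices has degree at most $c_2$ into the first set. Removing weight $\omega$, starting with $c_3$, gives

$$\beta\le c_2t+c_0\max(c_3-\omega,0).$$

If $\omega+(c_2-c_1)/2\le c$, then $c_2+t\le h+3c\le0.26$. Hence $\beta\le0.13^2+c^2<0.0191$. This case includes $y_4=0$, because $\mu\le y_7\le c_0$ and $c_2-c_1=\mu-c_0+c_3$.

In the remaining case $y_3,y_4>0$. So $c_1=c_2=h$ by (9), and $\omega>c\ge c_3$. The permutation

$$(z_3\,y_3)(z_4\,y_4)(c_1\,c_2)(c_0\,z_5)(c_3\,z_2)(y_0\,y_7)$$

is an automorphism of the graph on $V(J)\cup\mathcal A$. Thus replacing $z_3,z_4$ by $y_3,y_4$ gives another copy of $J$. By maximality, $y_3+y_4\le z_3+z_4$, that is, $2\omega\le h$. Therefore

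$$\beta\le h(2c+h/2)=h(\tfrac13-\tfrac32h)\le\tfrac1{54}.\qquad∎$$

## 7. Proof of Theorem 1.2

Suppose that $G_k$ is a counterexample for $\varepsilon=1/k$, for each $k$. By Theorem 2.1(a), $\beta(G_k)>1/50$. Delete the vertices of small degree and add edges to obtain a maximal triangle-free graph $H_k$. With uniform weights, $H_k$ has minimum degree at least $\frac13-o(1)$ and $\beta(H_k)\ge\frac1{50}-o(1)$. Passing to a subsequence, we may assume that $H_k$ converges to a dense graphon $W$ with $\beta(W)\ge1/50$.

We claim that $W$ is 3-colourable. Let $\eta_k$ be the least weight of $C(p,q)$ over non-adjacent pairs in $H_k$. If $\eta_k\to0$ along a subsequence, then three neighbourhoods cover all but $o(1)$ of $H_k$, as in (1), and the claim follows.

Otherwise, by Theorem 2.1(d), we may assume that all $H_k$ are blowups of one graph, with convergent class weights. Discard the classes of limiting weight zero, add edges until the graph is maximal triangle-free, and merge twins. The result is a dense reduced weighted graph that contains $W$ and has $\beta\ge1/50$. By Theorems 5.1, 6.1 and 6.2 it is 3-colourable, which proves the claim.

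By Theorem 4.1, $W$ is contained in a balanced blowup of $C_5$. So, up to edge weight $o(1)$, the same holds for $G_k$. Consider the ten halves consisting of two non-adjacent classes and half of a class that is adjacent to only one of them. Their average cost is $e(G_k)/10+o(1)$. Hence $e(G_k)\ge\frac15-o(1)$. By Theorem 2.1(a), $G_k$ has a sparse half for large $k$, a contradiction. ∎

## References

1. W. Bedenknecht, G. O. Mota, Chr. Reiher and M. Schacht, *On the local density problem for graphs of given odd-girth*, arXiv:1609.05712.
2. C. Bispo, W. Mendonça and G. O. Mota, *Sparse halves above one third*, arXiv:2612.17292.
3. S. Brandt and S. Thomassé, *Dense triangle-free graphs are four-colorable: a solution to the Erdős–Simonovits problem*, manuscript.
4. V. Chvátal, *The smallest triangle-free 4-chromatic 4-regular graph*, J. Combin. Theory 9 (1970), 93–94.
5. P. Erdős, *Problems and results in graph theory and combinatorial analysis*, Proc. Fifth British Combinatorial Conference (1975), 169–192.
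6. P. Erdős and M. Simonovits, *On a valence problem in extremal graph theory*, Discrete Math. 5 (1973), 323–334.
7. P. Keevash and B. Sudakov, *Sparse halves in triangle-free graphs*, J. Combin. Theory Ser. B 96 (2006), 614–620.
8. M. Krivelevich, *On the edge distribution in triangle-free graphs*, J. Combin. Theory Ser. B 63 (1995), 245–260.
9. H. Liu, C. Shangguan, J. Skokan and Z. Xu, *Beyond chromatic threshold via the $(p,q)$-theorem, and a sharp blow-up phenomenon*, arXiv:2403.17910.
10. L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.
11. T. Łuczak, J. Polcyn and Chr. Reiher, *Strong Brandt–Thomassé theorems*, arXiv:2406.10745.
12. S. Norin and L. Yepremyan, *Sparse halves in dense triangle-free graphs*, arXiv:1311.5818.
13. A. Razborov, *More about sparse halves in triangle-free graphs*, arXiv:2104.09406.

## Appendix: Theorem 6.1 for chains of length four and five

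We keep the assumptions made in the proof. Thus $\zeta>\frac1{18}$ is minimum, $X\ne\emptyset$, some $|K_j|$ exceeds $\frac5{48}$, and no index is good. Names of vertices also denote their weights. The formulas for the six degrees give

$$a_j-a_3\ge|K_j|-|K_3|-s_j,\qquad b_j-b_3\ge|K_j|-|K_3|-s_j.\tag{10}$$

The hexagon $a_1v_4b_1a_2v_2b_2$ is another frame. Its set $X\cup Y$ is $\{v_1\}$ if $n=4$, and $\{v_1,v_5\}$ if $n=5$. If $Y=\emptyset$ and $X=\{x\}$, its chain is $b_3,v_3,a_3,x$, and the same construction can be applied to this chain. The minimality of $\zeta$, and reversal of chains, therefore give:

- if $n=4$, then $v_1,v_4\ge\zeta$, and also $b_2,b_3\ge\zeta$ when $Y=\emptyset$;
- if $n=5$, then $v_1+v_5\ge\zeta$, and also $b_3\ge\zeta$ when $Y=\emptyset$.

**The case $n=5$.** The slacks of $v_3$, $v_1$ and $v_5$ give

$$|K_3|\ge\zeta+s_3=\sigma_1+\sigma_2,\qquad|K_1|\ge|K_3|+s_1\ge\zeta+\sigma_2,\qquad|K_2|\ge|K_3|+s_2\ge\zeta+\sigma_1 .$$

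By symmetry assume $|K_1|>\frac5{48}$. As no index is good, we obtain in turn

$$\sigma_1>\tfrac1{18},\quad|K_2|>\tfrac19,\quad\sigma_2>\tfrac1{18},\quad|K_3|>\tfrac19,\quad\sigma_3>\tfrac1{18}.$$

Thus $\zeta=\frac12(\sigma_1+\sigma_2+\sigma_3)>\frac1{12}$ and $|K|>\frac13$. So $Y=\emptyset$ by (8). By (10), $b_1,b_2\ge b_3\ge\zeta$. Then $|K|=1-|A|-|B|-\zeta\le\frac23-4\zeta<\frac13$, a contradiction.

**The case $n=4$.** Here $|K_1|\ge2\zeta>\frac19$, so $\zeta\ge\sigma_1>0.06$. The slacks of $v_2$ and $v_3$ give $|K_j|\ge\zeta+s_j$ for $j=2,3$.

We also have $4\zeta+\sigma_1\le\frac13$. If $Y\neq\emptyset$, this follows from (8). If $Y=\emptyset$, it follows from $5\zeta\le d(a_1)\le\frac13+s_1$. Hence

$$\min(\sigma_2,\sigma_3)\le\zeta-\sigma_1/2<\tfrac1{18}.$$

Assume $k:=|K_2|\ge|K_3|$. Then $k\ge\zeta+\sigma_1/2>0.09$. Since neither 2 nor 3 is good, $|K_3|<\frac5{48}$. Next,

$$\sigma_2=s_1+s_3\le|K_3|-\sigma_1<|K_3|-0.06<\tfrac1{18},$$

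so also $k<\frac5{48}$. By (10), both $a_1-a_3$ and $b_1-b_3$ are at least $\zeta+\sigma_1-k$, which exceeds $\theta:=0.12-k>0$.

The set $K_2\cup\{a_1,b_3,a_3,b_1\}$ has weight $\frac12+\rho$, where

$$\rho=\tfrac16-k-\sigma_2>\tfrac16+0.06-2k>0 .$$

Let $q=\frac12-k+\rho$ be the total weight of the four hexagon vertices. The only edges are $a_1b_3$ and $a_3b_1$, and their total weight is

$$\tfrac12\big((a_1+a_3)(b_1+b_3)-(a_1-a_3)(b_1-b_3)\big)\le\tfrac{q^2}8-\tfrac{\theta^2}2 .$$

The heavier of $a_1,b_1$ has weight at least $q/4+\theta/2$. Remove weight $\rho$ from the set, starting with the neighbour of this vertex. If that neighbour is exhausted, a single edge remains, of weight at most $\frac14(\frac13-k)^2<0.015$. Otherwise the resulting half costs at most

$$\frac{q^2}8-\frac{\theta^2}2-\rho\Big(\frac q4+\frac\theta2\Big)=\frac{(\frac12-k)^2}8-\frac12\Big(\frac\rho2+\theta\Big)^2 .$$

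Write $k=\frac1{10}-\xi$. Then $\rho/2+\theta>\frac1{30}+2\xi>0$, so the cost is less than

$$\frac1{50}-\frac1{1800}+\frac\xi{30}-\frac{15\xi^2}8\ \le\ \frac1{50}-\frac1{1800}+\frac1{6750}\ <\ \frac1{50}.\qquad∎$$
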